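\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cco}{\overline{\operatorname{co}}\,}

\begin{document}

\title[Representations of $L^0(\mu,G)$ and $C(M,K)$]{Representations of groups of measurable and continuous functions on Hilbert and Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solecki classified the unitary representations of $L^0(\mu,\T)$. We extend his theorem to $L^0(\mu,G)$, for an arbitrary Polish group $G$, and to Banach spaces. Every bounded representation on a reflexive space of nontrivial type decomposes canonically into homogeneous parts. On Hilbert spaces, and more generally under Pisier's property $(\alpha)$, these parts are given in a unique way by spectral measures and representations of $G$. Neither reflexivity nor nontrivial type can be omitted, even for $G=\T$. We also extend Solecki's theorem on $C(M,\T)$ to such spaces and to all compact connected metrizable target groups.
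\end{abstract}

\maketitle

\section{Introduction}

This paper concerns linear representations of two families of Polish groups. The first consists of the groups $L^0(\mu,G)$ of measurable functions with values in a Polish group $G$, topologized by convergence in measure. The second consists of the groups $C(M,K)$ of continuous functions from a compact zero-dimensional space to a compact group, topologized by uniform convergence.

Solecki \cite{So1} proved that the unitary representations of $L^0(\mu,\T)$ and $C(M,\T)$ are assembled, in a unique way, from the operators of multiplication by $f(x_1)^{k_1}\cdots f(x_n)^{k_n}$. His theorem has been applied to generic measure preserving transformations \cite{So2} and to Koopman representations \cite{MS}. For other target groups, Janssens and Neeb \cite{JN} described the irreducible norm continuous unitary representations of gauge groups with compact semisimple fiber. Schneider and Solecki \cite{SS} showed that $L^0(\phi,G)$ has no nontrivial Hilbert space representations when $\phi$ is a pathological submeasure.

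The proof in \cite{So1} starts by diagonalizing the representation, so it needs both a commutative group and a Hilbert space. Our aim is to remove both restrictions. Theorem~\ref{T:main} decomposes every representation of $L^0(\mu,G)$ on a reflexive space of nontrivial type, in particular on a uniformly convex space, into parts indexed by $n\in\N$. Informally, the $n$-th part evaluates a function at exactly $n$ points. Corollary~\ref{C:unit} spells out the resulting classification of unitary representations in terms of those of $G$. Corollary~\ref{C:circle} shows that Solecki's formula holds unchanged on every closed subspace of $L^p$, $1<p<\infty$. Theorem~\ref{T:opt} shows that each of the two assumptions on the space is needed already for $G=\T$, and that the decomposition, taken over all $G$, characterizes superreflexivity. Theorem~\ref{T:C} reduces $C(M,K)$, for connected $K$, to the measurable case.

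In place of the spectral theorem and Kwapie\'n's theorem, we use the projections onto the vectors fixed by the functions supported in a given set. They generate a noise semigroup, to which we apply Pisier's holomorphic semigroup theorem \cite{Pi}. The formalism is that of the Hoeffding decomposition and of Tsirelson's spectral sets \cite{Ts}. The use of property $(\alpha)$ to multiply spectral measures follows \cite{PR}. One of our counterexamples uses the extra $L^1$ eigenfunctions of the Ornstein--Uhlenbeck semigroup \cite{DS}. Another is a noncommutative relative of the nonreflexive spaces of James \cite{Ja2} and of Pisier and Xu \cite{PX}.

\subsection*{Notation and conventions}
Banach spaces are complex, and $0\in\N$. A \emph{representation} is a strongly continuous, uniformly bounded homomorphism into the invertible operators. It becomes isometric after an equivalent renorming, which we perform in proofs without comment. For $L^0(\mu,G)$ with $\mu$ atomless, boundedness is automatic: the Banach--Steinhaus theorem gives it on a neighborhood of $1$, and a finite power of that neighborhood is the whole group. A \emph{spectral measure} is a unital, multiplicative, strongly countably additive map from Borel sets to bounded projections.

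The letter $\epsilon$, with indices, denotes independent random signs. A space has \emph{nontrivial type} if $\Ex\|\sum\epsilon_iv_i\|\leq C(\sum\|v_i\|^p)^{1/p}$ for some $p>1$ and $C$. By theorems of Pisier, this holds if and only if $\ell_1$ is not finitely representable in the space, and it passes to the dual. A space has \emph{property $(\alpha)$} if, for some $C$,
\[
\Ex\Big\|\sum a_{ij}\epsilon_i\epsilon'_jv_{ij}\Big\|^2\leq C\,\Ex\Big\|\sum\epsilon_i\epsilon'_jv_{ij}\Big\|^2\quad\text{whenever }|a_{ij}|\leq1.
\]
The products $\epsilon_i\epsilon_j'$ can then be replaced by independent signs at the cost of a constant, so by induction the same inequality holds for $n$-fold sums, with a constant depending on $n$. Subspaces of Banach lattices of finite cotype have property $(\alpha)$. See \cite[Chapter 7]{HNVW} for these facts.

\section{Representations of $L^0(\mu,G)$}

Let $G$ be a Polish group and $\mu$ a Borel probability measure, possibly with atoms, on a standard Borel space $X$. We may take $X=\{0,1\}^\N$, ordered lexicographically. Let $\PP_m$ be its partition into cylinders of length $m$, which we call \emph{cells}. Cells are order intervals.

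Put $\Gamma=L^0(\mu,G)$ and identify $G$ with the constant functions. For a Borel set $A$, let $\Gamma_A$ be the normal subgroup of functions equal to $1$ off $A$, and let $f_A\in\Gamma_A$ be the function that agrees with $f$ on $A$.

\subsection{Description of representations}

A representation $\rho$ of $\Gamma$ is \emph{local} over a spectral measure $e$ on $X$ if $e$ vanishes on $\mu$-null sets, commutes with $\rho$, and
\[
\rho(f)e(A)=e(A)\quad\text{whenever }f=1\text{ on }A.
\]
For countably valued $f$ we then have
\begin{equation}\label{E:loc}
\rho(f)=\sum_{g}\rho(g)\,e(f^{-1}(g)),
\end{equation}
so $\rho$ is determined by $e$ and a representation of $G$.

For $n\geq1$ let $X_n=\{x\in X^n\colon x_1<\dots<x_n\}$. An \emph{$n$-point system} consists of a spectral measure $e$ on $X_n$ and representations $\rho_1,\dots,\rho_n$ of $\Gamma$ on the same space such that
\begin{enumerate}
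\item[(A1)] the $\rho_i$ commute with one another and with $e$;
\item[(A2)] $\rho_i$ is local over the $i$-th marginal $e_i$ of $e$;
\item[(A3)] no $\rho_i$ has a nonzero fixed vector.
\end{enumerate}
Its \emph{product} is the representation $f\mapsto\rho_1(f)\cdots\rho_n(f)$.

We also need an intrinsic notion of degree. A \emph{difference of order $n$} of a representation $\pi$ is an operator
\[
(\pi(f_1)-1)\cdots(\pi(f_n)-1),\qquad f_j\in\Gamma_{A_j},\quad A_1,\dots,A_n\text{ disjoint}.
\]
For $n=0$ this is the identity. We call $\pi$ \emph{homogeneous of degree $n$} if its differences of order $n+1$ vanish and the ranges of those of order $n$ span a dense subspace. Degree $0$ thus means that $\pi$ is trivial. A vector or a functional has \emph{finite degree} if it is annihilated by all differences of some order.

\subsection{Statement of the main results}

\begin{theorem}\label{T:main}
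Let $\pi$ be a representation of $L^0(\mu,G)$ on a reflexive Banach space $E$ of nontrivial type.

\noindent{\em Decomposition}: For each $n\in\N$ there is a largest closed invariant subspace $E_n$ on which $\pi$ is homogeneous of degree $n$. There are projections $Q_n$ onto $E_n$ that commute with $\pi$, with $Q_nQ_k=0$ for $n\neq k$ and $\|Q_n\|\leq C^{n+1}$ for some $C$. Every $\xi\in E$ lies in the closed linear span of $\{Q_n\xi\colon n\in\N\}$.

\noindent{\em Existence}: For $n\geq1$, the restriction of $\pi$ to $E_n$ is isomorphic to a direct summand of a product of $n$ commuting local representations. If $E$ has property $(\alpha)$, this restriction is itself the product of an $n$-point system on $E_n$.

\noindent{\em Uniqueness}: The product of an $n$-point system on a reflexive space is homogeneous of degree $n$. A bounded operator intertwining two such products intertwines the systems. In particular, the system on $E_n$ is unique.

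If $\pi$ is unitary, then $E$ is the orthogonal sum of the $E_n$, and the systems consist of self-adjoint spectral measures and unitary representations.
\end{theorem}

On Hilbert spaces the building blocks can be disintegrated.

\begin{corollary}\label{C:unit}
Consider unitary representations on separable Hilbert spaces.
\begin{enumerate}
\item[(i)] Every representation of $L^0(\mu,G)$ is uniquely the orthogonal sum of a trivial representation and, for each $n\geq1$, the product of an $n$-point system. Relative to the direct integral decomposition given by $e_i$,
\[
\rho_i(f)=\int_X^\oplus\sigma^i_t(f(t))\,d\mu(t)
\]
for a measurable field $\sigma^i_t$ of continuous unitary representations of $G$.
\item[(ii)] If $G$ is locally compact, the products of $n$-point systems are exactly the representations
\[
f\mapsto\int_{X_n}^\oplus\sigma_x\big(f(x_1),\dots,f(x_n)\big)\,d\lambda(x).
\]
Here $\lambda$ is a finite measure whose marginals are absolutely continuous with respect to $\mu$, and $\sigma_x$ is a measurable field of representations of $G^n$ on nonzero spaces, in which none of the $n$ factors fixes a nonzero vector. The class of $\lambda$ and the equivalence classes of almost all $\sigma_x$ are complete invariants.
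\end{enumerate}
\end{corollary}

\begin{proof}
(i) Only the formula needs proof. Drop the index $i$, and let $G_0$ be a countable dense subgroup of $G$. Then $\rho(g)=\int^\oplus\sigma_t(g)\,d\mu$ for $g\in G_0$, where the $\sigma_t$ are homomorphisms on $G_0$. Let $(V_k)$ be a decreasing neighborhood basis at $1$. For a vector $\xi=(\xi_t)$ put
\[
s_k(t)=\sup\{\|\sigma_t(g)\xi_t-\xi_t\|\colon g\in G_0\cap V_k\}.
\]
Choose measurable $f_k\colon X\to G_0\cap V_k$ attaining at least half of this supremum. Then $f_k\to1$, so \eqref{E:loc} gives $\|s_k\|_2\leq2\|\rho(f_k)\xi-\xi\|\to0$. As $s_k$ decreases, it tends to $0$ almost everywhere. Applying this to a fundamental sequence of vectors, we see that almost every $\sigma_t$ is continuous, and so extends to $G$. The formula holds for $G_0$-valued $f$, and both of its sides are continuous in $f$.

(ii) The representation $(g_1,\dots,g_n)\mapsto\prod\rho_i(g_i)$ commutes with $e$, so it disintegrates over $X_n$ \cite[\S18.7]{Di}. The formula follows from \eqref{E:loc} and continuity, and the conditions on $\lambda$ and $\sigma_x$ from (A2) and (A3). Conversely, such data clearly define a system. The last assertion follows from the uniqueness part of Theorem~\ref{T:main} and \cite[\S8.2]{Di}.
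\end{proof}

Local compactness matters in (ii). Let $\mu$ be atomless and $G=L^0(\mu,\T)$, so that $\Gamma=L^0(\mu\times\mu,\T)$. Multiplication by $f(x_1,x_2)$ and by $f(x_2,x_1)$ on $L^2(X_2,\mu\times\mu)$ gives a $2$-point system with one-dimensional fibers, although $G$ has no nontrivial continuous character.

\begin{corollary}\label{C:circle}
In Theorem~\ref{T:main}, let $G=\T$ and let $E$ have property $(\alpha)$. Then $E_n$, $n\geq1$, is the closed span of canonical complemented invariant subspaces $E_\kappa$, $\kappa=(k_1,\dots,k_n)\in(\Z\setminus\{0\})^n$, on which
\[
\pi(f)=\int_{X_n}f(x_1)^{k_1}\cdots f(x_n)^{k_n}\,de(x).
\]
\end{corollary}

\begin{proof}
Let $E_\kappa$ be the eigenspaces of the representation $z\mapsto\prod\rho_i(z_i)$ of $\T^n$. They are the ranges of the Fourier projections and span a dense subspace. By \eqref{E:loc} and continuity, $\rho_i(f)=\int f^{k_i}\,de_i$ on $E_\kappa$. By (A3), $E_\kappa=0$ if some $k_i=0$.
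\end{proof}

For unitary $\pi$ on a separable space, apply spectral multiplicity theory to $e$ on each $E_\kappa$ and permute the coordinates so that the exponents are nondecreasing. This gives both parts of \cite[Theorem 2.1]{So1}.

The next theorem marks the limits of the decomposition. Call a representation \emph{decomposable} if its homogeneous subrepresentations span a dense subspace.

\begin{theorem}\label{T:opt}
Let $\mu$ be atomless.
\begin{enumerate}
\item[(i)] $L^0(\mu,\T)$ has a representation on a nonzero reflexive space with no nonzero vector of finite degree.
\item[(ii)] $L^0(\mu,\T)$ has a representation on a space of nontrivial type that is not decomposable.
\item[(iii)] A Banach space $E$ is superreflexive if and only if, for all Polish $G$, all representations of $L^0(\mu,G)$ on spaces finitely representable in $L^2(\mu;E)$ are decomposable.
\item[(iv)] A Banach space $E$ has nontrivial type if and only if the functionals of finite degree separate points in every representation of $L^0(\mu,\T)$ on a space finitely representable in $E$.
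\end{enumerate}
\end{theorem}

\subsection{Background results}

The proof of Theorem~\ref{T:main} rests on three known results. The first is the mean ergodic theorem, obtained by applying the Ryll-Nardzewski fixed point theorem to $E$ and to $E^*$.

\begin{proposition}\label{P:erg}
If $\Lambda$ is a group of linear isometries of a reflexive space $E$, then $E$ is the direct sum of the space of fixed vectors and the closed span of $\{g\xi-\xi\colon g\in\Lambda,\ \xi\in E\}$. The projection onto the first summand sends $\xi$ to the unique fixed vector in the closed convex hull $\cco\Lambda\xi$.
\end{proposition}

The second is due to Pisier \cite{Pi}; see also \cite[Section 7.4]{HNVW}.

\begin{proposition}\label{P:Pis}
If $E$ has nontrivial type, there are $\theta>0$ and $C$ such that, for every finite family of commuting contractive projections $P_j$ on $E$,
\[
\Big\|\prod_j\big(P_j+\exp(-\zeta)(1-P_j)\big)\Big\|\leq C\quad\text{whenever }|\arg\zeta|<\theta.
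\]
\end{proposition}

The third is \cite[Theorem XVII.2.5]{DuS}.

\begin{proposition}\label{P:sp}
If $Y$ is compact metrizable and $E$ is reflexive, every bounded unital homomorphism from $C(Y)$ to the operators on $E$ is integration against a spectral measure.
\end{proposition}

\subsection{Proof of Theorem~\ref{T:main}}

For an isometric representation $\pi$ of $\Gamma$ put
\[
\omega_\xi(t)=\sup\{\|\pi(f)\xi-\xi\|\colon f\in\Gamma_A,\ \mu(A)\leq t\}.
\]
By continuity, $\omega_\xi(t)\to0$ as $t\to0$. Suppose that for each $m$ we have commuting projections $P_A$, $A\in\PP_m$, with
\begin{equation}\label{E:co}
P_A\xi\in\cco\pi(\Gamma_A)\xi\quad\text{for all }\xi.
\end{equation}
For $S\subseteq\PP_m$ define
\[
D_A=1-P_A,\qquad W_S=\prod_{A\in S}D_A\prod_{A\in\PP_m\setminus S}P_A,\qquad Q^m_n=\sum_{|S|=n}W_S.
\]
The $W_S$ are mutually annihilating projections with sum $1$, and we put
\[
T^m_z=\prod_{A\in\PP_m}(P_A+zD_A)=\sum_nz^nQ^m_n.
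\]
Fix a nonprincipal ultrafilter $\mathcal U$ on $\N$.

\begin{lemma}\label{L:an}
In this situation, if $E$ has nontrivial type, then $\|Q^m_n\|\leq C^{n+1}$ for a constant $C$. If $\xi\in E$ and $\xi^*\in E^*$ satisfy $\lim_{m\to\mathcal U}\xi^*(Q^m_n\xi)=0$ for all $n$, then $\xi^*(\xi)=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:Pis}, the $T^m_z$ are uniformly bounded on
\[
\Omega=\{0\}\cup\{\exp(-\zeta)\colon\zeta\neq0,\ |\arg\zeta|<\theta\}.
\]
This set contains $[0,1)$ and a disc about $0$, and it is open and connected. Cauchy's estimates give the bound on $Q^m_n$. By Montel's theorem, $h(z)=\lim_{\mathcal U}\xi^*(T^m_z\xi)$ is holomorphic on $\Omega$. Its Taylor coefficients at $0$ vanish, so $h=0$.

For $0<r<1$, let $B$ be the random union of cells of $\PP_m$ in which each cell is included independently with probability $1-r$. Then
\begin{equation}\label{E:noise}
T^m_r=\Ex\prod_{A\subseteq B}P_A.
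\end{equation}
By \eqref{E:co}, $\prod_{A\subseteq B}P_A\xi\in\cco\pi(\Gamma_B)\xi$. Since $\Ex\mu(B)=1-r$, Markov's inequality gives
\[
\|T^m_r\xi-\xi\|\leq\omega_\xi(t)+2\|\xi\|(1-r)/t
\]
for all $m$ and all $t>0$. Hence $\xi^*(\xi)=\lim_{r\to1}h(r)=0$.
\end{proof}

\noindent{\bf Proof of the decomposition.}

{\em Step 1.} This step uses only reflexivity. For Borel $A$, let $P_A$ be the projection that Proposition~\ref{P:erg} associates with $\pi(\Gamma_A)$, and let $D_A=1-P_A$. Then \eqref{E:co} holds, so $P_A$ preserves every closed invariant subspace. Since $\Gamma_A$ is normal, $P_A$ commutes with $\pi$, and therefore with each $P_B$. Since $\Gamma_{A\cup B}=\Gamma_A\Gamma_B$, we have $P_AP_B=P_{A\cup B}$. Also $\|D_A\xi\|\leq\omega_\xi(\mu(A))$, and $P_A-P_{A\cup B}=P_AD_{B\setminus A}$, whence
\begin{equation}\label{E:cont}
\|P_A\xi-P_B\xi\|\leq2\omega_\xi(\mu(A\triangle B)).
\end{equation}

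We use two rules repeatedly.
\begin{enumerate}
\item[(a)] Let $S\subseteq\PP_m$, and let $B$ be a union of cells of $\PP_m$. Then $D_BW_S=W_S$ if $B$ contains a cell of $S$, and $D_BW_S=0$ otherwise.
\item[(b)] Let $A_1,\dots,A_n$ be disjoint. Each difference $\Delta$ formed from $f_j\in\Gamma_{A_j}$ satisfies $\Delta=\Delta\prod D_{A_j}=(\prod D_{A_j})\Delta$. Conversely, $\prod D_{A_j}\xi$ lies in the closed span of the vectors $\Delta\xi$.
\end{enumerate}
Rule (a) follows from $P_B=\prod_{A\subseteq B}P_A$. Rule (b) follows from $(\pi(f)-1)P_A=0$ for $f\in\Gamma_A$, and from \eqref{E:co} by induction.

Let $m\leq m'$ and $S\subseteq\PP_m$. By (a), $W_S$ is the sum of the $W_{S'}$, $S'\subseteq\PP_{m'}$, for which $S$ is exactly the set of cells containing a member of $S'$. In particular $|S'|\geq|S|$. So the projections $R^m_n=Q^m_0+\dots+Q^m_n$ satisfy
\begin{equation}\label{E:dec}
R^m_nR^{m'}_n=R^{m'}_n\qquad(m\leq m').
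\end{equation}

Suppose that $Q^m_n\to1$ strongly on a closed invariant subspace $F$. We claim that $F$ is homogeneous of degree $n$. By \eqref{E:dec}, $R^m_nQ^{m'}_n=Q^{m'}_n$, so $R^m_n=1$ on $F$ for every $m$. By (a),
\begin{equation}\label{E:van}
D_{A_0}\cdots D_{A_n}=0\text{ on }F\quad\text{for disjoint }A_0,\dots,A_n,
\end{equation}
provided that the sets are clopen. Disjoint Borel sets can be approximated in measure by disjoint clopen sets, so by \eqref{E:cont} the proviso can be dropped. Now (b) shows that the differences of order $n+1$ vanish on $F$, and that the closed span of the images of $F$ under those of order $n$ contains every $Q^m_nF$. The claim follows.

{\em Step 2.} By Lemma~\ref{L:an}, the sequence $(R^m_n)_m$ is bounded. Let $\eta$ be a weak cluster point of $(R^m_n\xi)_m$. By \eqref{E:dec}, $R^m_n\eta=\eta$ for all $m$. The vector $\xi-\eta$ lies in the weak closure, hence the norm closure, of the increasing union of the subspaces $\ker R^m_n$. So $R^m_n\xi\to\eta$ in norm.

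Let $R_n$ be the strong limit, put $R_{-1}=0$, and set
\[
Q_n=R_n-R_{n-1}=\lim_mQ^m_n,\qquad E_n=Q_nE.
\]
The $Q_n$ are mutually annihilating projections commuting with $\pi$. Lemma~\ref{L:an} gives the norm bound and, with the Hahn--Banach theorem, shows that $\xi$ is in the closed span of the $Q_n\xi$.

By Step 1, $E_n$ is homogeneous of degree $n$. Conversely, let $F$ be a closed invariant subspace that is homogeneous of degree $n$. By (b), $W_S=0$ on $F$ for $|S|>n$, so $R_n=1$ on $F$. By (a), $R_{n-1}D_{A_1}\cdots D_{A_n}=0$ for disjoint clopen sets, and by \eqref{E:cont} for disjoint Borel sets. By (b), $R_{n-1}=0$ on $F$. Thus $F\subseteq E_n$.

\smallskip

\noindent{\bf Proof of existence.} We may assume that $E=E_n$. Then $W_S=0$ for $|S|>n$, $Q^m_n\to1$, and \eqref{E:van} holds on $E$. From \eqref{E:van} and $D_{A\cup B}=D_A+D_B-D_AD_B$ we get a third rule.
\begin{enumerate}
\item[(c)] Let $A_1,\dots,A_n$ be disjoint. On the range of $\prod D_{A_j}$, the map $A\mapsto D_{A\cap A_i}$ is unital, multiplicative and finitely additive, and $D_{A\cap A_i}=P_{A_i\setminus A}$.
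\end{enumerate}

{\em Step 3.} Let $c\colon\PP_m\to\{1,\dots,n\}$ be a uniformly random coloring. Let $C_i$ be the union of the cells of color $i$, and put $D_c=D_{C_1}\cdots D_{C_n}$. By (a), $D_c$ is the sum of the $W_S$ for which $S$ has exactly one cell of each color. Hence
\begin{equation}\label{E:col}
\Ex_cD_c=\frac{n!}{n^n}Q^m_n.
\end{equation}
Let $F_m$ be the space of functions $c\mapsto\eta(c)\in D_cE$, with the norm $(\Ex_c\|\eta(c)\|^2)^{1/2}$. Define
\[
(\rho_i(f)\eta)(c)=\pi(f_{C_i})\eta(c),\qquad(e_i(A)\eta)(c)=D_{A\cap C_i}\eta(c).
\]
The $\rho_i$ are commuting isometric actions, and they commute with all $e_j(A)$. By (c), $e_i$ is unital, multiplicative and finitely additive, and $\rho_i(f)e_i(A)=e_i(A)$ if $f=1$ on $A$.

These operators act on the ultraproduct $\prod_{\mathcal U}F_m$. Let $F$ consist of the $\eta$ in it such that, for all $i$, $\rho_i(f)\eta\to\eta$ as $f\to1$, and $e_i(A)\eta\to0$ as $\mu(A)\to0$. This closed subspace is invariant under all our operators, and on it $\rho_i$ is a representation local over $e_i$. Put
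\[
J\xi=(c\mapsto D_c\xi)_m,\qquad J'\big((\eta_m)_m\big)=\frac{n^n}{n!}\lim_{m\to\mathcal U}\Ex_c\eta_m(c),
\]
where the limit is weak. We have $JE\subseteq F$, since $f_C\to1$ uniformly in $C$ as $f\to1$, and $\|e_i(A)J\xi\|\leq2^n\omega_\xi(\mu(A))$. Both $J$ and $J'$ intertwine $\pi$ and $\rho_1\cdots\rho_n$, and $J'J=1$ by \eqref{E:col}. So $\pi$ is a direct summand of $\rho_1\cdots\rho_n$.

{\em Step 4.} Assume now that $E$ has property $(\alpha)$. We construct a system on $E$ itself, reusing the letters $\rho_i$ and $e_i$. Below, $S=\{A_1<\dots<A_n\}$ ranges over the $n$-element subsets of $\PP_m$. We first show that there is $L$, independent of $m$, with
\begin{equation}\label{E:unc}
\Big\|\sum_Sa_SW_S\Big\|\leq L\quad\text{whenever }|a_S|\leq1.
\end{equation}
Fix $c$. For signs $(\epsilon_A)_{A\in\PP_m}$, consider $U_\epsilon=\prod_i\sum_{c(A)=i}\epsilon_AD_A$ on $D_cE$. By (c), each factor is a difference of two contractions, so $\|U_\epsilon\|\leq2^n$. Moreover, $U_\epsilon$ multiplies each summand $W_SE$ of $D_cE$ by $\epsilon_S=\prod_{A\in S}\epsilon_A$, so $U_\epsilon^2=1$. Each such $\epsilon_S$ contains one sign of each color. The $n$-fold form of property $(\alpha)$, with constant $\alpha_n$, therefore gives for $\eta\in D_cE$
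\begin{align*}
\Big\|\sum a_SW_S\eta\Big\|&\leq2^n\Big(\Ex\Big\|\sum a_S\epsilon_SW_S\eta\Big\|^2\Big)^{1/2}\\
&\leq2^n\alpha_n\big(\Ex\|U_\epsilon\eta\|^2\big)^{1/2}\leq4^n\alpha_n\|\eta\|.
\end{align*}
Take $\eta=D_c\xi$ and average over $c$. By \eqref{E:col}, this proves \eqref{E:unc}.

The boxes $[S]=A_1\times\dots\times A_n$ of level $m$ are disjoint compact open subsets of $X_n$, and their unions increase to $X_n$ as $m$ grows. Since $W_{S'}=0$ for $|S'|>n$, Step 1 shows that $W_S$ is the sum of the $W_{S'}$ over the boxes $[S']\subseteq[S]$ of any given finer level. By \eqref{E:unc}, $\chi_{[S]}\mapsto W_S$ extends to a bounded homomorphism on $C_0(X_n)$. Proposition~\ref{P:sp}, applied to the one-point compactification, gives a spectral measure $e$ with $e([S])=W_S$. It lives on $X_n$, because $e(X_n)=\lim Q^m_n=1$. Its marginals satisfy
\begin{equation}\label{E:marg}
e_i(A)W_S=D_{A\cap A_i}W_S=P_{A_i\setminus A}W_S.
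\end{equation}
Indeed, the first equality holds for clopen $A$ by (a), and its right side is countably additive by (c) and \eqref{E:cont}. In particular $e_i$ vanishes on null sets.

Next put $\rho^m_i(f)=\sum_S\pi(f_{A_i})W_S$. Since $\Gamma_A$ acts trivially on $W_SE$ for $A\in\PP_m\setminus S$,
\[
\rho^m_i(f)=n^n\,\Ex_c\Big[\pi(f_{C_i})\sum\{W_S\colon c(A_j)=j\text{ for all }j\}\Big].
\]
So $\|\rho^m_i(f)\|\leq n^nL$. For the same reason $\rho^{m'}_i(f)Q^m_n=\rho^m_i(f)$ when $m'\geq m$. Hence $\rho^m_i(f)$ has a strong limit $\rho_i(f)$. It commutes with all $W_S$, and so with $e$, and we have
\begin{equation}\label{E:sys}
e([S])=W_S,\qquad\rho_i(f)W_S=\pi(f_{A_i})W_S.
\end{equation}
The invariant subspaces $W_SE$ span a dense subspace. So \eqref{E:sys} and the uniform bound show that the $\rho_i$ are commuting representations with product $\pi$. Together with \eqref{E:marg}, \eqref{E:sys} gives (A2). If $\rho_i$ fixes $\xi$, then $W_S\xi$ is fixed by $\Gamma_{A_i}$ and lies in the range of $D_{A_i}$. Thus $W_S\xi=0$ for all $S$, and $\xi=0$. This is (A3).

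If $\pi$ is unitary, the $P_A$ are orthogonal projections. Then so are $W_S$, $Q_n$ and the values of $e$, and the $\rho_i$ are unitary by \eqref{E:sys}.

\smallskip

\noindent{\bf Proof of uniqueness.} Let $\pi$ be the product of an $n$-point system on a reflexive space $E$, and define $P_A$ and $W_S$ from $\pi$ as in Step 1. Let $[S]$ be a box of level $m$. By (A2), on $e([S])E$ we have $\rho_i(f)=\pi(f_{A_i})$, and $\Gamma_A$ acts trivially there for $A\in\PP_m\setminus S$. By (A3), it follows that on $e([S])E$ the projection $P_A$, $A\in\PP_m$, is $0$ if $A\in S$ and $1$ otherwise.

Apply this to a box $[S']$ of level $m'\geq m$. We find that $W_Se([S'])$ equals $e([S'])$ if $[S']\subseteq[S]$, and $0$ otherwise. Summing over $S'$ and letting $m'\to\infty$ gives $W_S=e([S])$. So \eqref{E:sys} holds. In particular $Q^m_n\to1$, and $\pi$ is homogeneous of degree $n$ by Step 1. An operator intertwining two products intertwines the projections $P_A$, by Proposition~\ref{P:erg}. By \eqref{E:sys} it intertwines the systems, since the boxes generate the Borel sets of $X_n$. \qed

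\subsection{Proof of Theorem~\ref{T:opt}}

All atomless $\mu$ are isomorphic, so let $\mu$ be the uniform product measure on $X$.

\smallskip

\noindent{\bf Proof of (i) and (iv).} Let $Z$ be an isonormal Gaussian process over $L^2(\mu)$, regarded as a real Hilbert space, and let $\gamma$ be its law. The functions $\mathcal E(h)=\exp(Z(h)-\|h\|^2/2)$ are total in $L^2(\gamma)$, and $\langle\mathcal E(h),\mathcal E(h')\rangle=\exp\operatorname{Re}\langle h,h'\rangle$. For a function $a$ on $X$ with $|a|\leq1$, second quantization gives a contraction $\widehat a$ of $L^1(\gamma)$ and of $L^2(\gamma)$ with $\widehat a\,\mathcal E(h)=\mathcal E(ah)$; see \cite[Chapter 4]{Jan}. Then $\pi(f)=\widehat f$ is a representation of $L^0(\mu,\T)$ on $L^1(\gamma)$, and it preserves distributions.

Put $P_A=\widehat{\chi_{X\setminus A}}$. There are $f_k\in\Gamma_A$ converging weak$^*$ to $\chi_{X\setminus A}$. Testing on the $\mathcal E(h)$ shows that $\pi(f_k)\to P_A$ in the weak operator topology of $L^2(\gamma)$, and so of $L^1(\gamma)$. Hence \eqref{E:co} holds. By \eqref{E:noise} and the weak law of large numbers, as $m\to\infty$,
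\[
\langle T^m_r\mathcal E(h),\mathcal E(h')\rangle=\Ex\exp\Big(\operatorname{Re}\int_{X\setminus B}h\overline{h'}\,d\mu\Big)\to\exp\big(r\operatorname{Re}\langle h,h'\rangle\big).
\]
So $T^m_r\to\widehat r$ in the same topologies.

Consider the closed invariant subspace
\[
F=\{\xi\in L^1(\gamma)\colon\widehat r\,\xi=\sqrt r\,\xi\text{ for }0<r<1\}.
\]
For $\|h\|=1$ we have $\|1-\mathcal E(th)\|_1\leq\min(2,(\exp(t^2)-1)^{1/2})$, so
\[
\xi_0=\int_0^\infty(1-\mathcal E(th))\,t^{-3/2}\,dt
\]
converges in $L^1(\gamma)$. A change of variables gives $\xi_0\in F$. Each $1-\mathcal E(th)$ has positive integral over $\{Z(h)<0\}$, so $\xi_0\neq0$.

Let $\xi\in F$ and $\xi^*\in F^*$, and suppose that one of them is annihilated by the differences of order $n+1$. By \eqref{E:co}, $\xi^*(W_S\xi)=0$ for $|S|>n$. So $\xi^*(T^m_r\xi)$ is a polynomial in $r$ of degree at most $n$. The same is true of its limit $\sqrt r\,\xi^*(\xi)$, which forces $\xi^*(\xi)=0$. Thus $F$ has no nonzero vector or functional of finite degree. Being a subspace of $L^1$, it is finitely representable in every space without nontrivial type. This proves one implication in (iv).

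The orbit of $\xi_0$ is uniformly integrable, so its closed absolutely convex hull $W$ is weakly compact. Let $\|\cdot\|_j$ be the gauge of $2^jW+2^{-j}B_F$, where $B_F$ is the unit ball. By \cite{DFJP}, the space of all $\xi\in F$ with $\sum_j\|\xi\|_j^2<\infty$ is reflexive and contains $W$. Each $\|\cdot\|_j$ is an equivalent invariant norm on $F$. So $\pi$ acts isometrically on this space, and continuously by dominated convergence. This proves (i).

For the other implication in (iv), let $L^0(\mu,\T)$ act on a space of nontrivial type. For $A\in\PP_m$ put $P_A=\int_\T\pi(z_A)\,dz$. Then Lemma~\ref{L:an} applies, and it shows that the weak$^*$ limits $\lim_{\mathcal U}\xi^*Q^m_n$ separate points. Let $\Delta$ be a difference of order $n+1$ formed from $\PP_m$-measurable functions. If $|S|=n$, one of these functions equals $1$ on all cells of $S$, so $W_S\Delta=0$. Every difference of order $n+1$ is a strong limit of such operators. Hence the limit functionals have finite degree.

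\smallskip

The remaining two parts use the following remark.

\noindent Observation. {\em Let $\Lambda_m$ be increasing compact subgroups with dense union in $\Gamma$, and let $\Pi_m$ be the Haar average of $\pi$ over $\Lambda_m$. If $\pi$ is decomposable, then $\Pi_m$ converges strongly.}

Indeed, the fixed vectors and the vectors $\pi(f)\eta-\eta$ with $f\in\bigcup\Lambda_m$ then span a dense subspace, and on each of them the sequence is eventually constant.

\smallskip

\noindent{\bf Proof of (iii).} If $E$ is superreflexive, so is $L^2(\mu;E)$. Every space finitely representable in it is then reflexive and of nontrivial type, and Theorem~\ref{T:main} applies.

The converse is in the spirit of the ergodic characterizations of superreflexivity in \cite{BS}. If $E$ is not superreflexive, it has James's finite tree property \cite{Ja1}. That is, there are $\delta>0$ and, for every $N$, a function $\xi_N$ from $\Z_2^N$ to the unit ball of $E$ whose averages over the first $m$ and the first $m+1$ coordinates are everywhere at distance at least $\delta$, for all $m<N$. The discrete group $G=\bigoplus_\N\Z_2$ acts by translations on $V=\prod_{\mathcal U}L^2(\Z_2^N;E)$. So $L^0(\mu,G)$ acts pointwise on $L^2(\mu;V)$, which is finitely representable in $L^2(\mu;E)$. Let $\Lambda_m$ consist of the $\PP_m$-measurable functions with values in $\Z_2^m$, and let $\xi$ be the constant function with value $(\xi_N)_N$. Then $\|\Pi_m\xi-\Pi_{m+1}\xi\|\geq\delta$ for all $m$, and the Observation applies.

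\smallskip

\noindent{\bf Proof of (ii).} We need a substitute for the absolute value of a matrix that respects a given upper bound. We write $\|\cdot\|_{S_p}$ for the Schatten norms.

\begin{lemma}\label{L:mat}
Let $a,b$ be self-adjoint matrices with $\pm a\leq b$, and let $\delta>0$. There is $d$ with
\[
\pm a\leq d\leq(1+\delta^{-1})b\quad\text{and}\quad\|d\|_{S_2}\leq\|a\|_{S_2}+\delta\|b\|_{S_2}.
\]
\end{lemma}

\begin{proof}
Restricting to the range of $b$, we may assume that $b$ is invertible. The set $\mathcal C=\{d\colon\pm a\leq d\}$ is closed, convex, and consists of positive matrices. Let $d$ minimize $\|d\|_{S_2}$ on $\mathcal C$ subject to $d\leq(1+\delta^{-1})b$. We may assume that $d\neq0$; put $x=d/\|d\|_{S_2}$. The point $b\in\mathcal C$ satisfies the constraint strictly. So there is a Lagrange multiplier $y\geq0$ such that $d$ minimizes $\tr(h\,\cdot)$ on $\mathcal C$, where $h=x+y$, and
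\[
\tr(yd)=(1+\delta^{-1})s,\qquad s=\tr(yb).
\]
If $h$ is invertible, then $h^{-1/2}|h^{1/2}ah^{1/2}|h^{-1/2}\in\mathcal C$, and so $\tr(hd)\leq\|h^{1/2}ah^{1/2}\|_{S_1}$. Adding a small multiple of the identity to $h$ gives the same inequality in general.

The row $T=(x^{1/2}\ \ y^{1/2})$ satisfies $TT^*=h$, so $\|h^{1/2}ah^{1/2}\|_{S_1}=\|T^*aT\|_{S_1}$. We estimate the four blocks of $T^*aT$ by H\"older's inequality. First, $\|x^{1/2}ax^{1/2}\|_{S_1}\leq\|a\|_{S_2}$. For the other three, write $a=b^{1/2}a'b^{1/2}$ with $\|a'\|\leq1$, and use $\tr(xb)\leq\|b\|_{S_2}$. We obtain
\[
\|d\|_{S_2}+(1+\delta^{-1})s=\tr(hd)\leq\|a\|_{S_2}+2(s\|b\|_{S_2})^{1/2}+s.
\]
Since $2(s\|b\|_{S_2})^{1/2}\leq\delta\|b\|_{S_2}+\delta^{-1}s$, the lemma follows.
\end{proof}

{\em Step 1.} We define the space. Let $\mathcal K$ be the space of locally constant functions on $X\times X$, viewed as finite rank integral operators on $L^2(\mu)$ and ordered as operators. Let $\Lambda_k$ be the group of $\PP_k$-measurable functions with values in $\T$. The group $\Lambda=\bigcup\Lambda_k$ acts on $\mathcal K$ by $a\mapsto fa\bar f$. The average $\Pi_k$ over $\Lambda_k$ is multiplication of the kernel by the indicator of $Y_k=\bigcup_{A\in\PP_k}A\times A$. It preserves order and contracts the $S_2$ norm.

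Let $H_k$ be the $L^2$ space of the normalized restriction of $\mu\times\mu$ to $Y_k$, with norm $\|\cdot\|_{(k)}$. For $l\geq k$, the kernels $a$ and $\Pi_ka$ agree in $H_l$. For self-adjoint $a$,
\[
\|a\|_{(k)}^2=2^k\|\Pi_ka\|_{S_2}^2=\sum_w\tr(wawa),
\]
where $w$ runs over the $2^k$ Walsh functions of the first $k$ coordinates. On positive $a$, each term is nonnegative and increasing in $a$. So, for $0\leq a\leq b$ and $k\leq l$,
\begin{equation}\label{E:mon}
\|a\|_{(k)}\leq\|b\|_{(k)},\qquad0\leq\|a\|^2_{(l)}-\|a\|^2_{(k)}\leq\|b\|^2_{(l)}-\|b\|^2_{(k)}.
\end{equation}

For $a\in\mathcal K$ and an interval $I\subseteq\N$, possibly infinite, let $a\chi_I\in\prod_kH_k$ be the sequence equal to $a$ on $I$ and to $0$ elsewhere. Let $V$ be the linear span of these sequences. A \emph{$t$-atom} is a sum of at most $t$ terms $a\chi_I$, with disjoint intervals, in which $a\geq0$ and $\|a\|_{(k)}\leq1$ for $k\in I$. Let $B_t$ be the absolutely convex hull of the $t$-atoms, and let $|\cdot|_t$ be its gauge. Fix
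\[
\delta=10^{-5},\qquad\text{an integer }r\geq18\delta^{-10},\qquad R=r^2,\qquad n=r^3.
\]
Let $E$ be the completion of $V$ under
\[
\|v\|=\inf\Big\{\Big(\sum_{j\geq0}(16^jc_j)^2\Big)^{1/2}\colon v\in\sum_{j\geq0}c_jB_{R^j}\Big\},
\]
where $(c_j)$ runs over finitely supported nonnegative sequences. By the Cauchy--Schwarz inequality, $\sup_k\|v(k)\|_{(k)}\leq2\|v\|$.

The group $\Lambda$ permutes the $t$-atoms, so it acts isometrically on $E$. For locally constant $g$ we have $\|g\otimes\bar g\|_{(k)}\leq\|g\|_4^2$. By polarization, $\|(g\otimes\bar h)\chi_I\|\leq4\|g\|_4\|h\|_4$. These vectors span $V$, so the action is continuous for convergence in measure and extends to a representation of $L^0(\mu,\T)$. Let $\xi=\mathbf 1\chi_\N$, where $\mathbf 1$ is the constant kernel. The $m$-th coordinate of $\Pi_m\xi-\Pi_{m+1}\xi$ has norm $2^{-1/2}$. By the Observation, the representation is not decomposable. It remains to show that $E$ has nontrivial type.

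{\em Step 2.} Let $t=R^j$, let $v_1,\dots,v_n\in B_t$, and let $\frac1n\sum|c_i|^2\leq1$. We claim that $\frac1n\sum\epsilon_ic_iv_i=u+u'+u''$, where the summands depend on the signs and
\begin{equation}\label{E:split}
|u|_{R^2t}\leq12\delta,\qquad|u'|_{t/R}\leq4,\qquad(\Ex|u''|_t^2)^{1/2}\leq2\delta.
\end{equation}
For $t=1$ the middle condition is to mean $u'=0$. By convexity we may assume that the $v_i$ are atoms. Splitting the $c_i$ into real and imaginary parts, it suffices to prove \eqref{E:split} for real $c_i$ with half the stated bounds.

Cut $\N$ into at most $3nt$ intervals on each of which every $v_i$ is given by a single kernel $a_i\geq0$. On such an interval put
\[
a=\frac1n\sum\epsilon_ic_ia_i,\qquad b=\frac1n\sum|c_i|a_i.
\]
Then $\pm a\leq b$, and $\|b\|_{(k)}^2$ is nondecreasing and at most $1$ on the interval. Cut further so that $\|b\|^2_{(k)}$ varies by at most $\delta^4$ on each piece. The pieces do not depend on the signs, and there are at most $6\delta^{-4}nt\leq R^2t$ of them.

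Consider a piece $I$ with least element $k$. Replacing $a$ and $b$ by $\Pi_ka$ and $\Pi_kb$ changes nothing on $I$, and we do so. Call $I$ \emph{exceptional} if $\|a\|_{(k)}>\delta$. Since $\Ex\|a\|_{(k)}^4\leq3n^{-2}$, this has probability at most $3\delta^{-4}n^{-2}$. By Markov's inequality, the probability that more than $t/R$ pieces are exceptional is at most $18\delta^{-8}R/n\leq\delta^2$. On that event let $u=u'=0$ and let $u''$ be the whole sum, which lies in $B_t$.

Off that event let $u''=0$, let $u'$ be the part of the sum on the exceptional pieces, and let $u$ be the rest. Writing $a=\frac12(b+a)-\frac12(b-a)$ on each exceptional piece shows that $|u'|_{t/R}\leq2$. On any other piece $I$, take $d$ from Lemma~\ref{L:mat} and replace it by $\Pi_kd$. Then $\pm a\leq d\leq2\delta^{-1}b$ and $\|d\|_{(k)}\leq2\delta$. By \eqref{E:mon}, for $l\in I$,
\[
\|d\|_{(l)}^2\leq4\delta^2+4\delta^{-2}\delta^4\leq9\delta^2.
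\]
Writing $a=\frac12(d+a)-\frac12(d-a)$ gives $|u|_{R^2t}\leq6\delta$. The claim is proved.

{\em Step 3.} Let $v_1,\dots,v_n\in V$ have norm less than $1$. Write $v_i=\sum_jc_{ij}v_{ij}$ with $v_{ij}\in B_{R^j}$ and $\sum_j(16^jc_{ij})^2<1$. The numbers $c_j=(\frac1n\sum_ic_{ij}^2)^{1/2}$ satisfy $\sum_j(16^jc_j)^2<1$. For each $j$, Step 2 splits $\frac1n\sum_i\epsilon_ic_{ij}v_{ij}$ as $c_j(u_j+u'_j+u''_j)$. In the definition of the norm, place $u_j$, $u_j'$ and $u_j''$ at the indices $j+2$, $j-1$ and $j$, respectively. This gives
\[
\Ex\Big\|\frac1n\sum_i\epsilon_iv_i\Big\|\leq12\delta\cdot16^2+\frac4{16}+2\delta<\frac12.
\]
So $\ell_1$ is not finitely representable in $E$, and $E$ has nontrivial type. \qed

\section{Representations of $C(M,K)$}

Throughout this section, $M$ is a compact metrizable zero-dimensional space and $K$ is a compact connected metrizable group.

\subsection{Statement of the theorem}

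\begin{theorem}\label{T:C}
Let $\pi$ be a representation of $C(M,K)$ on a separable Banach space $E$ of nontrivial type. There is a finite Borel measure $\nu$ on $M$ such that $\pi$ factors through a representation of $L^0(\nu,K)$, and such that $\nu\ll\nu'$ for every finite Borel measure $\nu'$ with the same property.
\end{theorem}

The image of $C(M,K)$ is dense in $L^0(\nu,K)$, so the two representations have the same closed invariant subspaces and the same commutant. Thus, for reflexive $E$, Theorem~\ref{T:main} and its corollaries describe $\pi$. For $K=\T$ and unitary $\pi$, this gives \cite[Theorem 3.1 and Corollary 3.2]{So1}.

The hypotheses are needed when $M$ is infinite, in which case every $\nu$ admits nonempty clopen sets of arbitrarily small measure. A disconnected compact group has a nontrivial finite quotient $K'$, and the regular representation of the discrete group $C(M,K')$ does not factor. Nor can nontrivial type be weakened to finite cotype. By \cite[Proposition 2.1]{U}, the Lipschitz-free space over $C(M,\T)$ with the metric $\|f-g\|_\infty^{1/2}$ has finite cotype. In the translation representation on its complexification, every $\pm1$-valued $f\neq1$ moves the vector $\delta_1-\delta_i$ by at least $1$.

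\subsection{More background results}

A \emph{submeasure} on a Boolean algebra is a finite, monotone, subadditive function $\psi$ vanishing at $0$. It is \emph{uniformly exhaustive} if for each $\varepsilon>0$ there is $N$ such that among any $N$ disjoint elements one has $\psi<\varepsilon$. We use the theorem of Kalton and Roberts \cite{KR}.

\begin{proposition}\label{P:KR}
For every uniformly exhaustive submeasure $\psi$ there is a finitely additive measure $\nu$ such that $\psi(A_k)\to0$ if and only if $\nu(A_k)\to0$.
\end{proposition}

\subsection{Proof of Theorem~\ref{T:C}}

The averaging below is akin to Mendel and Naor's proof of sharp metric cotype for $K$-convex spaces \cite{MN}. Let $\Lambda$ be the dense subgroup of locally constant functions. For clopen $A$, let $\Lambda_A$ consist of those equal to $1$ off $A$. For $\|\xi\|\leq1$,
\[
\psi_\xi(A)=\sup\{\|\pi(f)\xi-\xi\|\colon f\in\Lambda_A\}
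\]
is a submeasure on the clopen sets. We claim that
\begin{equation}\label{E:ue}
\lim_{N\to\infty}\ \sup\Big\{\frac1N\sum_{j=1}^N\psi_\xi(A_j)\colon A_1,\dots,A_N\text{ disjoint}\Big\}=0.
\end{equation}

Given $\varepsilon>0$, choose a symmetric open neighborhood $V$ of $1$ in $K$ such that $V$-valued functions move $\xi$ by at most $\varepsilon$. As $K$ is compact and connected, $V^l=K$ for some $l$. Let $f_j\in\Lambda_{A_j}$. Write $f_j=g_{j,1}\cdots g_{j,l}$ with $V$-valued $g_{j,s}\in\Lambda_{A_j}$, and put $g_{j,0}=1$. Let $s_1,\dots,s_N$ be independent and uniform on $\{0,\dots,l\}$, and set
\[
\Phi=\pi(g_{1,s_1}\cdots g_{N,s_N})\xi,\qquad\eta_j=\Ex[\Phi\mid s_j=0].
\]
The factors have disjoint supports, so they commute and their product is $V$-valued. Hence $\|\eta_j-\xi\|\leq\varepsilon$, and for fixed $s\geq1$
\[
\pi(g_{j,s})\eta_j-\eta_j=(l+1)\Ex[\theta_j\Phi],\qquad\theta_j=\chi_{\{s_j=s\}}-\chi_{\{s_j=0\}}.
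\]
The $\theta_j$ are independent, symmetric and bounded by $1$. Choose norming functionals $\xi_j^*$ for the vectors on the left. Since $E^*$ has some type $p>1$,
\[
\sum_j\|\pi(g_{j,s})\eta_j-\eta_j\|\leq(l+1)\,\Ex\Big\|\sum_j\theta_j\xi^*_j\Big\|\leq C(l+1)N^{1/p}.
\]
Summing over $s$, we get
\[
\frac1N\sum_j\|\pi(f_j)\xi-\xi\|\leq2\varepsilon+Cl(l+1)N^{1/p-1},
\]
which proves \eqref{E:ue}.

Let $(\xi_k)$ be dense in the unit ball of $E$. By \eqref{E:ue}, $\psi=\sum2^{-k}\psi_{\xi_k}$ is uniformly exhaustive. Take $\nu$ from Proposition~\ref{P:KR}. By compactness it extends to a Borel measure on $M$. Then $\psi_\xi(A)\to0$ as $\nu(A)\to0$, for every $\xi$. With $\xi$, $\varepsilon$ and $V$ as above, every $f\in\Lambda$ satisfies
\[
\|\pi(f)\xi-\xi\|\leq\varepsilon+\psi_\xi(\{x\colon f(x)\notin V\}).
\]
So $\pi$ is continuous on $\Lambda$ for convergence in $\nu$. The image of $\Lambda$ is dense in $L^0(\nu,K)$, and the isometry group of $E$ is Polish. Hence $\pi|_\Lambda$ extends to a representation of $L^0(\nu,K)$, which agrees with $\pi$ on $C(M,K)$ by density.

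Finally, suppose that $\pi$ factors through $L^0(\nu',K)$. For clopen sets, $\nu'(A)\to0$ then implies $\psi(A)\to0$, and so $\nu(A)\to0$. Therefore $\nu\ll\nu'$. \qed

\begin{thebibliography}{99}

\bibitem{BS} A. Brunel, L. Sucheston, {\em On $J$-convexity and some ergodic super-properties of Banach spaces}, Trans. Amer. Math. Soc. 204 (1975).

\bibitem{DS} E. B. Davies, B. Simon, {\em $L^1$-properties of intrinsic Schr\"odinger semigroups}, J. Funct. Anal. 65 (1986).

\bibitem{DFJP} W. J. Davis, T. Figiel, W. B. Johnson, A. Pe{\l}czy\'nski, {\em Factoring weakly compact operators}, J. Funct. Anal. 17 (1974).

\bibitem{Di} J. Dixmier, {\em $C^*$-Algebras}, North-Holland, 1977.

\bibitem{DuS} N. Dunford, J. T. Schwartz, {\em Linear Operators, Part III}, Wiley, 1971.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar, L. Weis, {\em Analysis in Banach Spaces, Volume II}, Springer, 2017.

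\bibitem{Ja1} R. C. James, {\em Some self-dual properties of normed linear spaces}, in Ann. of Math. Studies 69, 1972.

\bibitem{Ja2} R. C. James, {\em A nonreflexive Banach space that is uniformly nonoctahedral}, Israel J. Math. 18 (1974).

\bibitem{Jan} S. Janson, {\em Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{JN} B. Janssens, K.-H. Neeb, {\em Norm continuous unitary representations of Lie algebras of smooth sections}, arXiv:1302.2535.

\bibitem{KR} N. J. Kalton, J. W. Roberts, {\em Uniformly exhaustive submeasures and nearly additive set functions}, Trans. Amer. Math. Soc. 278 (1983).

\bibitem{MN} M. Mendel, A. Naor, {\em Metric cotype}, Ann. of Math. 168 (2008).

\bibitem{MS} J. T. Moore, S. Solecki, {\em The spectral form of Koopman representations of the group of measurable functions with values in the circle}, arXiv:2107.14760.

\bibitem{PR} B. de Pagter, W. J. Ricker, {\em Products of commuting Boolean algebras of projections and Banach space geometry}, Proc. London Math. Soc. 91 (2005).

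\bibitem{Pi} G. Pisier, {\em Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. 115 (1982).

\bibitem{PX} G. Pisier, Q. Xu, {\em Random series in the real interpolation spaces between the spaces $v_p$}, in Lecture Notes in Math. 1267, Springer, 1987.

\bibitem{SS} F. M. Schneider, S. Solecki, {\em Groups without unitary representations, submeasures, and the escape property}, arXiv:2402.11388.

\bibitem{So1} S. Solecki, {\em Unitary representations of the groups of measurable and continuous functions with values in the circle}, J. Funct. Anal. 267 (2014); arXiv:1409.5848.

\bibitem{So2} S. Solecki, {\em Generic measure preserving transformations and the closed groups they generate}, arXiv:2103.09429.

\bibitem{Ts} B. Tsirelson, {\em Nonclassical stochastic flows and continuous products}, Probab. Surv. 1 (2004).

\bibitem{U} {\em A coarsely and uniformly universal Banach space with finite cotype}, preprint, arXiv:2612.09743.

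\end{thebibliography}

\end{document}
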